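# Convection prevents blow-up: a short proof from one linear inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilgin, Kalantarov and Zelik showed that strong convection makes the Burgers, KdV, Kuramoto–Sivashinsky and Cahn–Hilliard equations on an interval globally well posed and dissipative, while weak convection allows blow-up. We prove the first assertion for all four equations by one argument. A single linear inequality, applied to a solution and to its time differences, replaces their four regularity proofs. We also prove the blow-up assertions. For Cahn–Hilliard, our argument repairs a gap and extends the range from $q>p+1$ to $q>p$.

## 1. The theorem

On $I=(-1,1)$ consider
$$u_t+Au=N(u):=f(u)+g-F(u)_x-h(u)_{xx},\qquad u(0)=u_0. \tag{1}$$
Here $p>0$, $F(u)=u|u|^p$, $g\in L^2(I)$, $f,h\in C^1(\mathbb R)$ and $h(0)=0$. The operator $A$, of order $m$, is one of the following.

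| $m$ | $A$ | Boundary conditions | Equation |
|---|---|---|---|
| 2 | $-\partial_x^2$ | $u(\pm1)=0$ | Burgers |
| 3 | $-\partial_x^3$ | $u(\pm1)=u_x(-1)=0$ | KdV |
| 4 | $\partial_x^4$ | $u(\pm1)=u_{xx}(\pm1)=0$ | Kuramoto–Sivashinsky ($h=\lambda u$), Cahn–Hilliard ($f=0$) |

We take $h=0$ unless $m=4$. For $m=2$ we also allow $F(u)=|u|^{p+1}$. The KdV problem is that of [2] after the reflection $x\mapsto-x$.

Write $\|\cdot\|_s$ for the $L^s(I)$ norm and $\|\cdot\|=\|\cdot\|_2$. Put
$$k=\lfloor m/2\rfloor,\quad V=H^k\cap H^1_0,\quad \|u\|_V=\|\partial_x^ku\|,\quad X_T=C([0,T];L^2)\cap L^2(0,T;V).$$
Equations are understood weakly: we test against $\phi\in D(A^*)$ and move all $x$-derivatives onto $\phi$. A *solution* is a weak solution $u\in X_T$ with $f(u),F(u),h(u)\in L^2((\tau,T)\times I)$ for every $\tau>0$. It is *regular* if $u\in C([0,T];H^1_0)$.

Below, $C,\nu,\alpha$ are positive constants and $Q$ is a nondecreasing function. In Theorem 1 they are independent of $u_0$, $g$ and $t$.

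**Theorem 1 (strong convection).** *Assume*
$$|f'(u)|+|h'(u)|^2\le K(1+|u|^p). \tag{H}$$

*(a) Every regular solution satisfies, as long as it exists,*
$$\|u(t)\|^2+\int_t^{t+1}\big(\|u\|_V^2+\|u\|_{p+2}^{p+2}\big)\le Ce^{-t}\|u_0\|^2+C(1+\|g\|^2). \tag{2}$$
*If $m=2$, then also, for every $s\ge2$,*
$$\|u(t)\|_s^s+\int_t^{t+1}\|\partial_x|u|^{s/2}\|^2\le C_se^{-t}\|u_0\|_s^s+C_s(1+\|g\|^s). \tag{3}$$

*(b) If $m=2$, or if $m=4$ and $p\le6$, then (1) is globally well posed in $H^1_0$, and*
$$\|u(t)\|_{H^1}\le Q(\|u_0\|_{H^1})e^{-\alpha t}+Q(\|g\|). \tag{4}$$

*(c) If $p\le4k-2$, then (1) is globally well posed in $L^2$, and (2) holds. For $m=3$ the condition is $p\le2$, and moreover*
$$\|u(t)\|_{H^3}^2\le(1+t^{-3})\big(Q(\|u_0\|)e^{-\alpha t}+Q(\|g\|)\big). \tag{5}$$

**Theorem 2 (weak convection).** *Let $q>p$, and assume one of the following:*

*(i) $f(u)=\kappa|u|^{q+1}$ with $\kappa\ne0$, and $h(u)=\lambda u$ (with $\lambda=0$ unless $m=4$);*

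*(ii) $m=4$, $f=0$ and $h(u)=|u|^{q+1}$.*

*Then for some $u_0\in C_c^\infty(I)$ the regular solution blows up in $L^\infty$ in finite time.*

### Previous results

For Burgers' equation the dichotomy goes back to Chen, Levine and Sacks [3] and Levine, Payne, Sacks and Straughan [9], who used the maximum principle. Eden, Kalantarov and Zelik [5] studied the periodic Cahn–Hilliard equation with convection $uu_x$ and $h=u|u|^q$. They obtained dissipativity for $q<4/9$ and blow-up for $q\ge2$.

The theorem for all four equations is the main result of Bilgin, Kalantarov and Zelik [2], and I know of no other proof of it. If the destabilizing nonlinearity has derivative $O(1+|u|^q)$, their assumption is $q\le p$, or $2q\le p$ for Cahn–Hilliard. Both cases are covered by (H).

In the numbering of their arXiv version, Theorem 1 contains Theorems 2.1, 2.2, 3.1, 3.4, 4.1 and Corollaries 2.3, 3.2, 3.5, 4.2. Theorem 2 contains Theorems 2.4, 3.3, 3.6, 4.3. These are all the theorems and corollaries of [2] about the four equations. Their separate two-dimensional example is not considered here.

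### What is new

We keep the weight $e^{-Lx}$ from [2]; for KdV such weights go back to Kato [8]. The main simplification is in the passage from the energy estimate to global regularity. In [2] this requires:

- for Burgers, an appeal to parabolic regularity theory;
- for Kuramoto–Sivashinsky and for Cahn–Hilliard, nonlinear estimates with the multiplier $u_{xx}$;
- for KdV, a difference estimate, the time-differentiated equation, the multiplier $u_{xxx}$ and a time-weighted Gronwall argument.

Steps 2 and 3 of Section 3 replace all of this. The uniqueness estimate, applied to time translates, bounds $\|u_t\|$. The energy inequality, *read at a fixed time*, then bounds $\|u\|_V$. We never differentiate the equation, and we need no higher-order nonlinear energy estimate. The restrictions $p\le2$ and $p\le6$ of [2] turn out to be the single condition $p\le4k-2$.

Two conclusions are stronger than in [2]: the $L^2$ well-posedness for $m=4$, and Theorem 2(ii). Section 4 supplies the routine existence arguments, which [2] omits. No result of [2] is used.

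## 2. The linear inequality

Besides Poincaré's inequality, we use three standard interpolation inequalities for $w\in V$:
$$\|w\|_\infty^2\le\|w\|\|w_x\|,\qquad \|w_x\|\le\|w\|^{1-1/k}\|w\|_V^{1/k},\qquad \|w\|^3\le C\|w\|_{H^{-2}}\|w_x\|^2. \tag{6}$$
The last is the Gagliardo–Nirenberg inequality $\|W''\|^3\le C\|W\|\|W\|_{H^3}^2$, applied to the second primitive $W$ of $w$ that is orthogonal to affine functions.

**Lemma 1.** *Let $w_0\in L^2$ and $a,b,c\in L^2((0,T)\times I)$, with $c=0$ unless $m=4$. The problem*
$$w_t+Aw=a-b_x-c_{xx},\qquad w(0)=w_0,$$
*has a unique weak solution in $X_T$, and*
$$\|w\|_{X_T}\le C_T\big(\|w_0\|+\|(a,b,c)\|_{L^2((0,T)\times I)}\big). \tag{7}$$
*For $L\ge1$ and $\rho=e^{-Lx}$ we have, in the sense of distributions in $t$,*
$$\frac d{dt}\int\rho w^2+\nu\|w\|_V^2\le C\|w\|^2+\int\big(2\rho aw+2b(\rho w)_x+\rho c^2\big), \tag{8}$$
*where $\nu$ and $C$ depend only on $L$.*

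*Proof.* For even $m$, $A$ is self-adjoint and positive. For $m=3$, $(Aw,w)=\frac12w_x(1)^2$ and $A^*$ is the mirror image of $A$. Thus $A$ and $A^*$ are closed and accretive, so $-A$ generates a contraction semigroup [10, §1.4]. Consequently, weak solutions are unique [1], and smooth compactly supported $w_0,a,b,c$ give a classical solution [10, §4.2].

Multiply the equation for such a solution by $2\rho w$. For $m=2,3$, inequality (8) follows from
$$-2\int\rho ww_{xx}=2\int\rho w_x^2-L^2\int\rho w^2,$$
$$-2\int\rho ww_{xxx}=\rho(1)w_x(1)^2+3L\int\rho w_x^2-L^3\int\rho w^2.$$
For $m=4$, write $(\rho w)_{xx}=\rho(w_{xx}+\ell)$ with $\ell=L^2w-2Lw_x$. Then
$$2\int\rho w\,(w_{xx}+c)_{xx}=2\int\rho(w_{xx}+\ell)(w_{xx}+c)\ge\int\rho(w_{xx}^2-\ell^2-c^2),$$
the difference being $\int\rho(w_{xx}+\ell+c)^2$. Since
$$\int\rho\ell^2\le C\|w\|\|w_{xx}\|\le\tfrac12\int\rho w_{xx}^2+C\|w\|^2,$$
we again obtain (8). Young's and Gronwall's inequalities give (7). General data follow by density. ∎

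For even $m$, $A$ is the $k$th power of the Dirichlet Laplacian, and expansion in eigenfunctions gives the following standard fact. Suppose $w_0\in H^1_0$ and the right side $\xi$ lies in $L^2(0,T;H^{1-k})$. Then
$$\begin{gathered}w\in C([0,T];H^1_0),\qquad w_t\in L^2(0,T;H^{1-k}),\qquad w_{xx}\in L^2(0,T;H_0^{k-1}),\\ \|w_x(t)\|^2\le\|w_0'\|^2+C\int_0^t\|\xi\|^2_{H^{1-k}},\end{gathered} \tag{9}$$
where $H^0_0=L^2$. The map $N:H^1_0\to H^{1-k}$ is continuous and bounded on bounded sets. Hence (9) applies to regular solutions when $m$ is even.

## 3. The a priori estimates

Assume (H) throughout this section.

### Step 1. Energy

Let $u$ be a regular solution and $F(u)=u|u|^p$. Apply (8) with $w=u$ and $(a,b,c)=(f(u)+g,F(u),h(u))$. We have
$$2\int F(u)(\rho u)_x=-\frac{2(p+1)}{p+2}L\int\rho|u|^{p+2}\le-L\int\rho|u|^{p+2}.$$
By (H), $2uf(u)+h(u)^2\le K'(1+|u|^{p+2})$, with $K'$ independent of $L$. Take $L=K'+1$. Since $p>0$, the surplus $\int\rho|u|^{p+2}$ absorbs any multiple of $\|u\|^2$, up to a constant. Thus $y=\int\rho u^2$ satisfies
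$$y'+y+\nu\big(\|u\|_V^2+\|u\|_{p+2}^{p+2}\big)\le C(1+\|g\|^2), \tag{10}$$
and (2) follows by integration.

For $m=2$ and either flux, put $v=\max(u,0)$ and $z=v^{s/2}$. As in [2], multiply the equation by $s\rho v^{s-1}$. This gives
$$\frac d{dt}\int\rho z^2+2\int\rho z_x^2+L\int\rho v^{p+s}\le L^2\int\rho z^2+s\int\rho\,(f(v)+g)v^{s-1},$$
the exact coefficients on the left being $4(s-1)/s\ge2$ and $Ls(p+1)/(p+s)\ge L$. Here $sf(v)v^{s-1}\le K_s(1+v^{p+s})$, and the term containing $g$ is at most
$$C\|g\|\|z_x\|^{2-2/s}\le\int\rho z_x^2+C\|g\|^s.$$
The same absorption, with $L=K_s+1$, proves (3) for the positive part of $u$.

For the negative part, apply this to $-u(t,x)$ if $F$ is odd, and to $-u(t,-x)$ if $F$ is even. These solve equations of the same form. The case $s=2$ also gives (10) for the even flux, with $y=\int(\rho u_+^2+\rho^{-1}u_-^2)$. This proves Theorem 1(a).

### Step 2. Stability

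From now on assume that $m=2$ or $p\le4k-2$. Let $w=u-v$ be the difference of two solutions, and put
$$M=1+\|u\|_\infty^p+\|v\|_\infty^p,\qquad r=\frac{2k}{2k-1}.$$
Apply (8) to $w$ with $L=1$. By (H), $|a|+|b|\le CM|w|$ and $c^2\le CMw^2$. By (6) and Young's inequality, the right side of (8) is at most
$$CM\|w\|\|w_x\|\le CM\|w\|^{2-1/k}\|w\|_V^{1/k}\le\tfrac\nu2\|w\|_V^2+CM^r\|w\|^2.$$
Whenever $M^r$ is integrable, Gronwall's inequality therefore gives
$$\|w(t)\|^2+\int_\tau^t\|w\|_V^2\le C\|w(\tau)\|^2\exp\Big(C\int_\tau^tM^r\Big),\qquad 0\le\tau\le t. \tag{11}$$
The case $\tau=0$ follows by continuity.

Step 1 controls the exponent. Indeed, (6) gives $\|u\|_\infty^{4k}\le\|u\|^{4k-2}\|u\|_V^2$, and
$$pr\le4k\iff p\le4k-2.$$
In this range $M^r$ is thus integrable for all $u,v\in X_T$, and we set $s=2$. In the remaining case, $m=2$ and $p>2$, we set $s=p$ and use (3) together with $\|u\|_\infty^{2p}\le\|u\|_p^p\,\|\partial_x|u|^{p/2}\|^2$.

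In both cases, a regular solution on $[0,T]$ with $T\le1$ satisfies
$$\sup_{t\le T}\|u(t)\|+\int_0^T\big(\|u\|_V^2+\|u\|_\infty^{pr}\big)\le B. \tag{12}$$
Here and below, $B$ denotes constants that depend on the data only through upper bounds for $\|u_0\|_s$ and $\|g\|$.

### Step 3. Smoothing

We claim that such a solution satisfies
$$\|u_t(t)\|+\|u(t)\|_V^2\le Bt^{-\beta},\qquad \beta=1+1/r, \tag{13}$$
for almost every $t\le T$.

Comparing time translates is classical in nonlinear semigroup theory [7]. Interpolation with $H^{-2}$ is used for KdV in [2], and the supremum device below is familiar from semigroup extrapolation [4].

The equation gives
$$\|u_t\|_{H^{-2}}\le B\big(1+\|u\|_V+\|u\|_\infty^p\big).$$
By (12), $u_t$ is bounded by $B$ in $L^r(0,T;H^{-2})$. The same bound then holds on $(0,T-\delta)$ for
$$w(t)=\frac{u(t+\delta)-u(t)}{\delta},$$
uniformly in $\delta>0$. Since the equation is autonomous, $w$ satisfies (11), with exponential factor at most $B$. Using (11), then (6) and Hölder's inequality, and then (11) again, we get
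$$\begin{aligned}t\|w(t)\|\le B\int_{t/2}^t\|w\|&\le B\Big(\int_{t/2}^t\|w\|_{H^{-2}}\Big)^{1/3}\Big(\int_{t/2}^t\|w\|_V\Big)^{2/3}\\&\le B\big(t^{1-1/r}\big)^{1/3}\big(t^{1/2}\|w(t/2)\|\big)^{2/3}.\end{aligned}$$
Cubing gives $t^\beta\|w(t)\|^3\le B\|w(t/2)\|^2$. The finite number $S=\sup_t t^\beta\|w(t)\|$ therefore satisfies $S^3\le BS^2$, so $S\le B$.

This bound is uniform in $\delta$. Hence $u:(0,T]\to L^2$ is locally Lipschitz and $\|u_t\|\le Bt^{-\beta}$. Now read (10) at a fixed time:
$$\nu\|u\|_V^2\le C(1+\|g\|^2)+|y'|\le C\big(1+\|g\|^2+\|u\|\|u_t\|\big).$$
This proves (13).

For KdV we have $\beta=3/2$ and $p\le2$. Since $\|u\|_\infty^2\le B\|u_x\|$, the equation itself gives
$$\|u_{xxx}\|\le\|u_t\|+\|g\|+C(1+\|u\|_\infty^2)(1+\|u_x\|)\le\|u_t\|+B(1+\|u_x\|^2).$$
Thus
$$\|u(t)\|_{H^3}^2\le Bt^{-3}. \tag{14}$$
By continuity in $L^2$ and weak lower semicontinuity, the bounds on $u(t)$ in (13) and (14) hold for every $t\in(0,T]$.

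## 4. Existence and the end of the proof of Theorem 1

The following local result does not require (H).

**Lemma 2.** *Let $u_0\in H^1_0$ if $m$ is even, and $u_0\in C_c^\infty(I)$ if $m=3$. There is a unique maximal regular solution on an interval $[0,T^*)$, and $\|u\|_\infty$ is unbounded if $T^*<\infty$. For even $m$, $\|u_x(t)\|\le\|u_0'\|+1$ on $[0,\tau]$, where $\tau>0$ depends on the data only through upper bounds for $\|u_0'\|$ and $\|g\|$.*

*Proof.* Modify $f,F,h$ outside $[-n,n]$ so that they are $C^1$ with bounded derivatives. By (7), Picard iteration contracts in $C([0,T];L^2)$ for a small $T$ independent of the data. So the modified problem has a unique global solution. We check that it is regular.

For even $m$, this follows from (9) and the bound $\|N(u)\|_{H^{1-k}}\le C_n(1+\|g\|+\|u_x\|)$. Since $\|u\|_\infty\le\|u_x\|$, taking $n>\|u_0'\|+1$ and applying Gronwall's inequality to (9) also gives the assertion about $\tau$.

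For $m=3$, apply (8) to $w=u-u_0$, with
$$a=f(u)-f(u_0)+N(u_0)-Au_0,\qquad b=F(u)-F(u_0).$$
As $N(u_0)-Au_0\in L^2$, the function $y=\int\rho w^2$ satisfies $y'\le C(y+\sqrt y)$ and $y(0)=0$, with $C$ depending on $n$ and the data. Hence $\|u(\delta)-u_0\|=O(\delta)$. For the modified problem, (11) holds with constant $M$, so the time difference quotients of $u$ are bounded in $X_T$. Thus $u\in H^1(0,T;H^1_0)$, and $u$ is regular.

Finally, stop the solution when $\|u\|_\infty$ reaches $n$, and let $n\to\infty$. Uniqueness holds because any two regular solutions on $[0,T]$ solve a common modified problem. ∎

Now assume (H), and let $m=2$ or $p\le4k-2$.

**Global existence.** If $T^*<\infty$, then (13), started at time $\max(0,T^*-1)$, bounds $\|u\|_\infty$ near $T^*$. So $T^*=\infty$.

**Estimates (4) and (5).** For $t\le1$, (4) follows from Lemma 2 on $[0,\tau]$ and from (13) on $[\tau,1]$, while (5) follows from (14). For $t\ge1$, start (13) and (14) at time $t-1$ and use part (a). The left sides of (4) and (5) are then at most $Q(e^{-t/s}\|u_0\|_s+\|g\|)$. These bounds have the stated form, with $\alpha=1/s$, because
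$$Q(R+R')\le Q(2R)+Q(2R'),\qquad Q(\theta R)\le Q(1)+\theta RQ(R)\quad(0<\theta\le1).$$

**Continuous dependence in $H^1_0$.** Let $m$ be even and $u_0^j\to u_0$ in $H^1_0$. The solutions $u^j$ are uniformly bounded in $H^1_0$ by (4), and converge to $u$ in $X_T$ by (11). Dominated convergence gives $N(u^j)\to N(u)$ in $L^2(0,T;H^{1-k})$. By (9), $u^j\to u$ in $C([0,T];H^1_0)$. This proves (b).

**Data in $L^2$.** Let $p\le4k-2$, so that $s=2$. Approximate $u_0$ in $L^2$ by data in $C_c^\infty(I)$. The solutions are Cauchy in $X_T$ by (2) and (11). By (2) and (13) they are uniformly bounded on $[\tau,T]\times I$ for each $\tau>0$. Their limit is therefore a solution. It inherits (2) and, if $m=3$, (5). Uniqueness and locally Lipschitz dependence on $u_0$ follow from (11). This proves (c). ∎

## 5. Proof of Theorem 2

Constants may now depend on $g$. Take $u_0=R\chi$, where $0\le\chi\in C_c^\infty(I)$ and $\chi\not\equiv0$.

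In each case we find a locally absolutely continuous function $Y$ on $[0,T^*)$ such that $Y(0)$ is arbitrarily large for suitable $R$, and
$$Y'\ge\nu Y^\gamma-C\quad\text{wherever }Y\ge0,$$
with $\gamma>1$ and $\nu,C$ independent of $R$. This forces $T^*<\infty$, and Lemma 2 gives the conclusion.

### Case (i)

This is the test-function argument of [2], done for all orders at once. Put $\theta=(p+1)/(q+1)<1$ and $\varphi=(1-x^2)^n$, where the integer $n$ satisfies $n-4\ge n\theta$. Then $\varphi\in D(A^*)$ and $|\varphi^{(j)}|\le C\varphi^\theta$ for $j\le4$. Set
$$Y=\kappa^{-1}\int u\varphi,\qquad J=\int|u|^{q+1}\varphi.$$
Testing the equation with $\varphi$ and using Hölder's inequality gives
$$Y'\ge J-C-C\int|u|^{p+1}\varphi^\theta\ge J-C-CJ^\theta\ge\nu|Y|^{q+1}-C.$$
Also $Y(0)\to\infty$ as $\kappa R\to\infty$.

### Case (ii)

As for the equation without convection [6], we use data of very negative energy. Put
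$$\Phi(u)=\frac{u|u|^{q+1}}{q+2},\qquad Y=\int\Phi(u)-\tfrac12\|u_x\|^2,\qquad \mu=u_{xx}+|u|^{q+1},\qquad U=\|u\|_\infty.$$
By (9), $\mu\in L^2(0,T;H^1_0)$ and $u_t\in L^2(0,T;H^{-1})$ for $T<T^*$. Mollification in time therefore justifies the chain rule
$$Y'=\langle u_t,\mu\rangle=\|\mu_x\|^2+\int\big(F(u)\mu_x+g\mu\big)\ge\tfrac12\|\mu_x\|^2-C(1+U^{2p+2}). \tag{15}$$

**Claim.** *At any time when $Y\ge0$ and $\mu\in H^1_0$, we have $U^{q+1}\le C\|\mu_x\|$.*

Let $D=\int|\mu_x|$, so that $|\mu|\le D\le\sqrt2\,\|\mu_x\|$. We may assume $U=|u(x_0)|>0$. If $u(x_0)=-U$, then $u_{xx}(x_0)\ge0$, and so $U^{q+1}\le\mu(x_0)\le D$.

Suppose instead that $u(x_0)=U$. From $Y\ge0$ and the identity $\int\mu u=q\int\Phi(u)+2Y$, we get
$$\tfrac12\|u_x\|^2\le\int\Phi(u)\le CUD.$$
So the function $P=\frac12u_x^2+\Phi(u)-\mu u$ has mean at most $CUD$. Since $P_x=-\mu_xu$, its oscillation is at most $UD$. Therefore
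$$\frac{U^{q+2}}{q+2}\le P(x_0)+UD\le CUD,$$
which proves the claim.

Since $q>p$ and $Y\le CU^{q+2}$, the claim and (15) give
$$Y'\ge\nu U^{2q+2}-C\ge\nu' Y^{(2q+2)/(q+2)}-C$$
almost everywhere on $\{Y\ge0\}$. The exponent exceeds $1$. Finally, $Y(0)=C_1R^{q+2}-C_2R^2\to\infty$ as $R\to\infty$. ∎

**Remark.** Theorem 3.6 in the arXiv version of [2] asserts case (ii) for $q>p+1$. Its proof uses
$$\int|u|^{p+1}\le C\Big(\int|u|^{q+1}\varphi\Big)^{(p+1)/(q+1)},$$
with $\varphi$ comparable to $1-x^2$. For a bump of height $1$ and width $\varepsilon$ next to an endpoint, this reads $\varepsilon\le C\varepsilon^{2(p+1)/(q+1)}$, which fails when $q<2p+1$. A different argument was therefore needed to reach the stated range. The Cahn–Hilliard range $p/2<q\le p$ is not decided here.
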